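\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ex}{{\rm ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tur\'an problem for a tree and a second forbidden graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\{T,H\})$ be the largest number of edges in an $n$-vertex graph that contains neither a tree $T$ nor a graph $H$. This function is well understood when $T$ is a path and $H$ is not bipartite. We study it for all large $k$-vertex trees of bounded maximum degree. If $\chi(H)=r+1\ge3$ and the color classes of $T$ have sizes $a\le b$, we show that it is asymptotic to $\max\{a,\,b/2,\,(1-1/r)k/2\}\,n$. For $H=K_{s,t}$, we show that F\"uredi's bound on the average degree of a $k$-vertex $K_{s,t}$-free graph holds asymptotically for $\{T,K_{s,t}\}$-free graphs of every order. This is sharp for $K_{2,t}$ and $K_{3,3}$. In particular, a $C_4$-free graph of average degree $d$ contains every bounded-degree tree on $(1-o(1))d^2$ vertices. When $T$ is a long path and $H$ is $K_{2,t}$ or $K_{3,3}$, we prove that the densest $\{T,H\}$-free graphs are exactly the disjoint unions of densest $H$-free graphs on fewer than $k$ vertices.
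\end{abstract}

\section{Introduction}\label{sec1}

Given a family $\mathcal H$ of graphs, a graph is $\mathcal H$-free when none of its subgraphs belongs to $\mathcal H$. The Tur\'an number $\ex(n,\mathcal H)$ is the largest number of edges in an $\mathcal H$-free graph of order $n$. Erd\H os and Stone \cite{ES} proved that $\ex(n,H)=(1-1/r+o(1))n^2/2$ whenever $H$ has chromatic number $\chi(H)=r+1\ge 2$.

We write $P_k$ and $K_k$ for the path and the clique of order $k$, and $K_{s,t}$ for the complete bipartite graph. The order, size and average degree of $G$ are $|G|$, $e(G)$ and $d(G)$. For paths, the basic result is the following.

\begin{theo}[Erd\H os and Gallai \cite{EG}]
For all $n$ and $k\ge2$, $\ex(n,P_k)\le (k-2)n/2$.
\end{theo}

Erd\H os and S\'os conjectured the same bound for every tree of order $k$. Pokrovskiy \cite{Pok} proved it for large trees of bounded degree, and a proof of the full conjecture was found in 2026 by GPT-6 Astra (see \cite[Appendix B.4]{AB} and \cite{RS}).

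The bound is attained by disjoint cliques, so one may ask how far it drops when a second graph is forbidden. Katona and Xiao \cite{KX} studied $\ex(n,\{P_k,K_m\})$ and made a conjecture on the cases they left open. It was confirmed by Fang, Zhu and Chen \cite{FZC}, who also counted cliques in $\{P_k,K_m\}$-free graphs, and by Dou, Ning and Peng \cite{DNP}. A second conjecture of Katona and Xiao, on general non-bipartite graphs, was settled by Liu and Kang.

\begin{theo}[Liu and Kang \cite{LK}]\label{thLK}
If $H$ is connected and $\chi(H)\ge3$, then
\[
\ex(n,\{P_k,H\})=\max\left\{\left\lfloor \frac k2\right\rfloor-1,\ \frac{\ex(k-1,H)}{k-1}\right\}n+O_k(1).
\]
\end{theo}

These results leave two questions. What happens for trees other than paths, and what happens for bipartite $H$? The central bipartite case is $H=K_{s,t}$, for which we recall F\"uredi's bound.

\begin{theo}[F\"uredi \cite{F1,F2}, Brown \cite{Br}]\label{thF}
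For fixed $2\le s\le t$,
\[
\ex(k,K_{s,t})\le\left(\tfrac12+o(1)\right)(t-s+1)^{1/s}k^{2-1/s}.
\]
Equality holds if $s=2$ or $s=t=3$.
\end{theo}

Sudakov and Verstra\"ete \cite{SVe} showed that a $K_{s,t}$-free graph of average degree $d$ has a cycle of length $\Omega(d^{s/(s-1)})$. The corresponding result for trees is as follows.

\begin{theo}[Sudakov and Vondr\'ak \cite{SVo}]\label{thSV}
For $2\le s\le t$ there is $c>0$ such that every $K_{s,t}$-free graph of minimum degree $d$ contains every tree with at most $cd^{s/(s-1)}$ vertices and maximum degree at most $cd$.
\end{theo}

This bounds $\ex(n,\{T,K_{s,t}\})$ by $O(k^{1-1/s}n)$. It cannot give the right constant, even with the best value of $c$, because passing from average to minimum degree may halve $d$.

In this paper, we answer the first question asymptotically for all trees of bounded degree and all non-bipartite $H$. We also find the right constant for $K_{2,t}$ and $K_{3,3}$. Throughout, $\Delta\ge2$ is fixed and $T$ is a tree of order $k$ and maximum degree at most $\Delta$, whose color classes have sizes $a\le b$. Terms $o(1)$ tend to zero as $k\to\infty$, uniformly in $T$; in lower bounds we also let $n/k\to\infty$. We prove three theorems.

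\begin{theo}\label{dense}
Let $H$ be a fixed graph with $\chi(H)=r+1\ge3$. Then
\[
\ex(n,\{T,H\})=(1+o(1))\max\left\{a,\ \frac b2,\ \Big(1-\frac1r\Big)\frac k2\right\}n,
\]
and the upper bound holds for every $n$.
\end{theo}

\begin{theo}\label{sparse}
Let $2\le s\le t$ be fixed. For every $n$,
\[
\ex(n,\{T,K_{s,t}\})\le\left(\tfrac12+o(1)\right)(t-s+1)^{1/s}k^{1-1/s}\,n .
\]
If $H$ is $K_{2,t}$ or $K_{3,3}$, then $\ex(n,\{T,H\})=(1+o(1))\dfrac{\ex(k,H)}{k}\,n$.
\end{theo}

For paths we remove the error term, which gives a bipartite counterpart of Theorem \ref{thLK}.

\begin{theo}\label{exact}
Let $H$ be $K_{2,t}$ with $t\ge2$, or $K_{3,3}$. Let $k$ be sufficiently large and put $\mu=\max_{1\le j<k}\ex(j,H)/j$. Every $\{P_k,H\}$-free graph $G$ satisfies $e(G)\le\mu|G|$. Equality holds if and only if each component $G'$ has $|G'|<k$ and $e(G')=\mu|G'|$. In particular, $\ex(n,\{P_k,H\})=\mu n+O_k(1)$.
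\end{theo}

\begin{remark}
By Theorem \ref{sparse}, a $C_4$-free graph of average degree $d$ contains every bounded-degree tree on $(1-o(1))d^2$ vertices. This is best possible, since the graph may have only $(1+o(1))d^2$ vertices. The theorem also gives a generalized Tur\'an number. An edge of a $K_{2,t}$-free graph lies in at most $t-1$ triangles, so a $\{T,K_{2,t}\}$-free graph of order $n$ has at most $(\frac16+o(1))(t-1)^{3/2}k^{1/2}n$ triangles. Disjoint copies of the graphs of Alon and Shikhelman \cite{AS} show that this is sharp.
\end{remark}

\begin{remark}
For $r\ge4$, each of the three terms in Theorem \ref{dense} is the largest for some trees, while for paths the first term dominates. Stars show that Theorem \ref{sparse} needs some restriction on $\Delta$. We do not determine how fast $\Delta$ may grow with $k$, so Theorem \ref{thSV} covers more trees than Theorem \ref{sparse} does. We prove the exact statement only for paths.
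\end{remark}

Section \ref{sec2} collects the tools we need. In Section \ref{sec3} we prove a structural result, Theorem \ref{str}, which says that a $T$-free graph has an almost equally dense subgraph of one of two simple shapes. Section \ref{sec4} deduces the three theorems from it.

\section{Preliminaries}\label{sec2}

For vertex sets $X$ and $Y$, let $e(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ for which $xy$ is an edge. Let $e(X)$ be the number of edges inside $X$, and let $N(X)$ be the set of vertices with a neighbor in $X$. When $K_{s,t}$ is forbidden we assume $2\le s\le t$ and put
\[
\alpha=1-1/s,\qquad \rho=(t-s+1)^{1/s}.
\]

\begin{lem}[K\H ov\'ari, S\'os and Tur\'an; F\"uredi; see Nikiforov {\cite[Theorem 2]{Nik}}]\label{zar}
For any vertex sets $X,Y$ of a $K_{s,t}$-free graph,
\begin{align}
e(X,Y)&\le t|X||Y|^{\alpha}+s|Y|,\label{z1}\\
e(X,Y)&\le \rho|X||Y|^{\alpha}+s|Y|^{2\alpha}+s|X|.\label{z2}
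\end{align}
\end{lem}

For fixed $\gamma>0$ and large $k$, rearranging \eqref{z1} gives
\begin{equation}\label{z3}
e(X,Y)\ge\gamma k^\alpha|Y|\quad\Longrightarrow\quad \frac{|Y|}{k}\le\left(\frac{2t|X|}{\gamma k}\right)^{s}.
\end{equation}
Hence, if each vertex of a nonempty set $S$ has at least $\gamma k^\alpha$ neighbors in $X$, then
\begin{equation}\label{z4}
|N(S)\cap X|\ge\frac{\gamma}{2t}\left(\frac{k}{|S|}\right)^{\alpha}|S|.
\end{equation}

\begin{lem}[Pokrovskiy \cite{Pok}]\label{pok}
Let $\eps>0$ and let $k$ be large in terms of $\Delta$ and $\eps$. From any $T$-free graph $G$ one can delete at most $\eps k|G|$ edges so that every component has a vertex cover of size at most $3k$.
\end{lem}

\begin{lem}[Scott \cite{Sc}]\label{scott}
For $\xi>0$ and $\ell_0\ge1$ there is $M$ with the following property. Every graph of order $N\ge M$ with $p\binom N2$ edges has a vertex partition $V_0,V_1,\dots,V_\ell$ such that $\ell_0\le\ell\le M$, $|V_0|\le\xi N$, $|V_1|=\dots=|V_\ell|=q$, and all but at most $\xi\ell^2$ of the pairs $V_i,V_j$ with $1\le i<j\le\ell$ are regular. Here regular means that
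\[
\left|\frac{e(X,Y)}{|X||Y|}-\frac{e(V_i,V_j)}{q^2}\right|\le\xi p
\]
for all $X\subseteq V_i$ and $Y\subseteq V_j$ with $|X|,|Y|\ge\xi q$.
\end{lem}

\begin{lem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}]\label{ham}
There is a constant $C_0\ge2$ such that a graph of order $N\ge3$ has a Hamilton cycle if it satisfies the following two conditions.

{\rm(i)} $|N(X)\setminus X|\ge C_0|X|$ whenever $|X|<N/(2C_0)$.

{\rm(ii)} Any two disjoint sets of size at least $N/(2C_0)$ are joined by an edge.
\end{lem}

The next lemma is a form of the embedding theorems of Friedman and Pippenger \cite{FP} and Haxell \cite{Hax} with several prescribed roots. We include their argument. Roots have depth $0$.

\begin{lem}\label{fp}
Let $X_0,X_1,X_2$ be disjoint vertex sets of a graph, and put $W_1=X_0\cup X_2$ and $W_2=X_1$. Let $\Gamma$ be a rooted forest in which each vertex has at most $\Delta$ children, with at most $f_1$ vertices of odd depth and at most $f_2$ of positive even depth. Suppose that for some integer $m\ge1$, for $i=1,2$ and all $S\subseteq W_i$,

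{\rm(i)} $|N(S)\cap X_i|\ge\Delta|S|$ if $|S|\le m$;

{\rm(ii)} $|N(S)\cap X_i|\ge f_i+2\Delta m$ if $|S|=m$.

\noindent Then every injection of the roots into $X_0$ extends to an embedding of $\Gamma$ that sends the vertices of odd depth to $X_1$ and those of positive even depth to $X_2$.
\end{lem}

\begin{proof}
We add one vertex at a time. Let $U$ be the set of used vertices. Let $c(v)$ be $\Delta$ minus the number of embedded children of the vertex placed at $v$, with $c(v)=\Delta$ if $v\notin U$. For $S\subseteq W_i$ put
\[
g(S)=|(N(S)\cap X_i)\setminus U|-\sum_{v\in S}c(v).
\]
This function is submodular. We keep $g(S)\ge0$ for all $|S|\le m$, which holds at the start by (i).

Suppose a child of the vertex at $v\in W_i$ is to be added. Then $|U\cap X_i|<f_i$, so (ii) gives $g(S)>0$ for all $S\subseteq W_i$ with $m\le|S|\le2m$. Call $S\subseteq W_i\setminus\{v\}$ tight if $|S|<m$ and $g(S)=0$. The union of two tight sets has $g\le0$ by submodularity, so it has size less than $m$ and is tight. Let $S^*$ be the union of all tight sets. Since $g(S^*\cup\{v\})\ge0$ and $c(v)\ge1$, the vertex $v$ has an unused neighbor in $X_i\setminus N(S^*)$. Place the child there. Then $g$ does not decrease on sets containing $v$, on tight sets, or on subsets of $W_{3-i}$. On all other sets it decreases by at most one.
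\end{proof}

\begin{lem}\label{small}
For $\gamma>0$ there is $\delta>0$ such that the following holds for large $k$. In the setting of Lemma \ref{fp}, suppose the graph is $K_{s,t}$-free and every vertex of $W_i$ has at least $\gamma k^\alpha$ neighbors in $X_i$, for $i=1,2$. Then the conclusion of that lemma holds whenever $|\Gamma|\le\delta k$.
\end{lem}

\begin{proof}
Choose $\delta$ with $\gamma\delta^{-\alpha}/(2t)\ge3\Delta$, and take $m=f_1=f_2=\lfloor\delta k\rfloor$. Both conditions follow from \eqref{z4}.
\end{proof}

We regard $T$ as rooted. If $V(T)$ is partitioned into subtrees, called pieces, then each piece has a root. A piece $T''$ is a child of a piece $T'$ if the parent of the root of $T''$ lies in $T'$.

\begin{lem}\label{cut}
For each integer $1\le h\le k$, the tree $T$ can be partitioned into at most $4k/h$ pieces, each with at most $\Delta h$ vertices and at most $\Delta$ child pieces.
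\end{lem}

\begin{proof}
Repeatedly cut off a minimal subtree that consists of a vertex and all its remaining descendants and has at least $h$ vertices. This gives at most $k/h+1$ pieces, each of order at most $\Delta h$. Close the set of their roots under taking least common ancestors, which at most doubles its size, and cut the edge above each new root. Now each child of the root of a piece leads to at most one child piece.
\end{proof}

The last lemma is proved by the rounding method of Beck and Fiala \cite{BF}.

\begin{lem}\label{round}
Consider finitely many random vectors with finite supports. Suppose all their values are nonnegative and have coordinate sum at most $w$. Then one can choose a value for each vector so that every coordinate of the sum exceeds its expectation by at most $2w$.
\end{lem}

\begin{proof}
View the probabilities as variables, and call a variable floating if it lies in $(0,1)$. Call a coordinate active if its coefficients in the floating variables add up to more than $2w$. Suppose there are $f>0$ floating variables. Then fewer than $f/2$ coordinates are active, and at most $f/2$ of the vectors have a floating variable. So we can move the floating variables, keeping each total probability and the expectation of each active coordinate fixed, until one of them reaches $0$ or $1$. Repeat until no variable floats. A coordinate changes only after it has become inactive, and then by at most $2w$ in total.
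\end{proof}

\section{$T$-free graphs with large average degree}\label{sec3}

In this section we treat two settings together. In the \emph{dense setting}, $G$ is arbitrary and we put $\alpha=1$. In the \emph{sparse setting}, $G$ is $K_{s,t}$-free and $\alpha=1-1/s$. Constants may depend on $\Delta$, $s$ and $t$.

\begin{theo}\label{str}
For $\gamma>0$ and $0<\eps\le1/2$ there is $C$ such that the following holds for large $k$, in either setting. Every $T$-free graph $G$ with $d(G)\ge\gamma k^\alpha$ has a subgraph $F$ with $|F|\le Ck$ and $d(F)\ge(1-\eps)d(G)$ for which one of the following holds.

{\rm(1)} $V(F)$ has a partition into sets $A,B,I$ with $N_F(I)\subseteq A$ and $|A|/a+|B|/k\le1+\eps$.

{\rm(2)} $F$ is bipartite with classes $U_1,U_2$, where $|U_1|\le|U_2|$, and has a vertex cover $S_1\cup S_2$ with $S_i\subseteq U_i$ and $|S_1|/a+|S_2|/b\le1+\eps$.
\end{theo}

The proof uses two lemmas. The first reduces the problem to graphs of order $O(k)$. In the dense setting it follows from Lemma \ref{pok}. That lemma, like its analogue for long cycles \cite{CMW}, allows the deletion of $\eps k|G|$ edges, so it says nothing when $d(G)=o(k)$. The sparse setting needs a different argument, which is the main new step of this paper.

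\begin{lem}\label{local}
For $\gamma>0$ and $0<\eps\le1/2$ there is $C$ such that the following holds for large $k$, in either setting. Every $T$-free graph $G$ with $d(G)\ge\gamma k^\alpha$ has a subgraph of order at most $Ck$ and average degree at least $(1-\eps)d(G)$.
\end{lem}

\begin{proof}
Put $d=d(G)$ and $n=|G|$. In the dense setting, Lemma \ref{pok} gives a subgraph $F$ with $d(F)\ge(1-\eps/2)d$ that has a vertex cover $S$ of size at most $3k$. Let $K$ be a large integer. If at most $Kk$ vertices of $F$ lie outside $S$, we are done. Otherwise keep $S$ and the $Kk$ other vertices of largest degree. As $e(S)\le9k^2/2$, these vertices have mean degree at least $d(F)/2-9k/(2K)$. The resulting graph has average degree at least $(d(F)-9k/K)K/(K+3)\ge(1-\eps)d$.

Now consider the sparse setting. Put
\[
\theta=\frac{\eps}{100},\qquad K=\frac{16t}{\theta\gamma},\qquad C=\big(K(1+K^s)\big)^s.
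\]
We assume that the required subgraph does not exist, and find a copy of $T$.

\medskip
\noindent\textbf{Claim 1.} Let $A$ be the set of vertices of degree greater than $k^2$. Fewer than $\eps dn/8$ edges meet $A$.

\smallskip
Suppose not. We have $|A|\le dn/k^2$, and $e(A)\le k|A|$ because $G$ is $T$-free. So at least $\eps dn/10$ edges join $A$ to its complement. In the bipartite graph formed by these edges, repeatedly delete vertices of $A$ of degree less than $\eps k^2/40$ and other vertices of degree less than $\eps d/40$. At most $\eps dn/20$ edges are lost, so a nonempty graph remains.

Embed $T$ greedily in this graph with the root in $A$. Whenever a vertex of odd depth is placed, place its children at once. By \eqref{z3}, only $O(k)$ vertices have $\eps d/50$ or more used neighbors at any time. Hence each vertex of $A$ has an unused neighbor that has at least $\Delta$ unused neighbors, and the embedding never stops. This contradiction proves Claim 1.

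\medskip
By Claim 1, $d(G-A)\ge d':=(1-\eps/4)d$. From now on we work in a subgraph of $G-A$ of least order among those with average degree at least $d'$. Let $V$ be its vertex set. By minimality, every $S\subseteq V$ meets at least $d'|S|/2$ edges. This has two consequences. First, our assumption gives
\begin{equation}\label{bd}
2e(S)\le d|S|\quad\text{and}\quad e(S,V\setminus S)\ge\tfrac38\eps d|S|\qquad\text{if }|S|\le Ck.
\end{equation}
Second, by Hall's theorem we can assign to each vertex $\lfloor d'/2\rfloor\ge d/3$ incident edges, with no edge assigned twice.

Put each vertex independently into $\Theta_1$, $\Theta_2$ or $R$, with probabilities $\theta$, $\theta$ and $1-2\theta$. Write $\Theta=\Theta_1\cup\Theta_2$. We require the following of each vertex $v$:
\begin{itemize}
\item for $i=1,2$, at least $\theta d/4$ of the edges assigned to $v$ have their other end in $\Theta_i$;
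\item at most a $3\theta$ fraction of the neighbors of $v$ lie in $\Theta$.
\end{itemize}
By Chernoff's inequality this fails at $v$ with probability $e^{-\Omega(d)}$. Each such event depends on at most $k^4$ others, and $d\ge\gamma\sqrt k$. So the Lov\'asz local lemma gives a partition that works for all $v$. For $S\subseteq R$ with $|S|\le Ck$, \eqref{bd} now yields
\begin{equation}\label{bdR}
e(S,R\setminus S)\ge e(S,V\setminus S)-3\theta\big(2e(S)+e(S,V\setminus S)\big)\ge\tfrac14\eps d|S|.
\end{equation}

We will embed almost all of $T$ in $\Theta$, and use $R$ to move away from the parts of $\Theta$ that are already full.

\medskip
\noindent\textbf{Claim 2.} Let $U\subseteq\Theta$ and $|U|\le k$. There are sets $X_i\subseteq\Theta_i\setminus U$ such that every vertex of $X_i$ has at least $\theta d/8$ neighbors in $X_{3-i}$, for $i=1,2$. Moreover, the set $Y_0$ of vertices of $R$ with fewer than $\theta d/8$ neighbors in $X_1$ has size at most $Ck$.

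\smallskip
Take the bipartite graph between $\Theta_1$ and $\Theta_2$. Remove $U$, and then repeatedly delete vertices of degree less than $\theta d/8$. Let $D$ be the set deleted in the second stage, and let $X_i=\Theta_i\setminus(U\cup D)$. At least $\theta d|D|/4$ edges of the bipartite graph are assigned to vertices of $D$, and at most $\theta d|D|/8$ of its edges meet $D$ but not $U$. Thus $e(U,D)\ge\theta d|D|/8$, and \eqref{z3} gives $|D|\le K^sk$. Each vertex of $Y_0$ has at least $\theta d/8$ neighbors in $U\cup D$, so \eqref{z3} gives $|Y_0|\le Ck$. This proves Claim 2.

\medskip
\noindent\textbf{Claim 3.} Starting from $Y_0$, let $Y_{j+1}$ be the set of vertices of $Y_j$ with fewer than $\eps d/8$ neighbors in $R\setminus Y_j$. Then $Y_J=\emptyset$ for some $J$ with $\Delta^J=O(k^{1/8})$.

\smallskip
By \eqref{bdR}, $e(Y_j\setminus Y_{j+1},Y_{j+1})\ge\eps d|Y_{j+1}|/8$. With $y_j=|Y_j|/k$, \eqref{z3} gives
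\[
y_{j+1}\le\big(K(y_j-y_{j+1})\big)^s.
\]
Let $\lambda=\Delta^8$, and suppose that $y_{j+1}\ge y_j/\lambda>0$. Then $y_{j+1}\le(K\lambda y_{j+1})^s$, so $y_{j+1}\ge c:=(K\lambda)^{-s/(s-1)}$. It follows that $y_j-y_{j+1}\ge c^{1/s}/K$. As $y_0\le C$, there are only $O(1)$ such steps. Every other step divides $|Y_j|$ by at least $\lambda$. So we may take $J\le\log_\lambda(Ck)+O(1)$, which proves Claim 3.

\medskip
Take $\delta$ from Lemma \ref{small} with $\theta\gamma/8$ in place of $\gamma$. By Lemma \ref{cut}, partition $T$ into $O(1)$ pieces of order at most $\delta k$. We embed the pieces from the root downwards, using $O(k^{1/8})$ vertices of $R$ for each. Thus only $o(d)$ vertices of $R$ are ever used.

Let $T'$ be the next piece. Apply Claims 2 and 3 to the set $U$ of used vertices of $\Theta$. Every vertex has $\Omega(d)$ neighbors in $R$. So we can place the root of $T'$ at an unused vertex of $R$ that is adjacent to the image of its parent, if it has one. Whenever a vertex of $T'$ is placed in $Y_j\setminus Y_{j+1}$, place its children in $T'$ at unused neighbors in $R\setminus Y_j$. The index $j$ falls at each step, so within $J$ levels every branch has ended or has reached $X_0:=R\setminus Y_0$. This uses at most $\Delta^{J+1}$ vertices of $R$. What remains of $T'$ is a forest whose roots are placed in $X_0$, and Lemma \ref{small} embeds it using $X_1\cup X_2$.

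All pieces are embedded in this way, contrary to $G$ being $T$-free.
\end{proof}

The second lemma embeds $T$ along a connected graph of clusters. Its outline follows the work of Besomi, Pavez-Sign\'e and Stein \cite{BPS} on dense graphs. Expansion inside sparse regular pairs was used to embed trees in \cite{BCS,AMP}, and weightings like the one below appear as skew matchings in \cite{DPRS}.

Let $Q$ be a connected graph with at least one edge. If $Q$ is bipartite, fix one of its classes as the first class. An ordered pair $(i,j)$ of adjacent vertices is \emph{admissible} if $Q$ is not bipartite, or if $i$ is in the first class. Given weights $x_{ij}\ge0$ on the admissible pairs, the \emph{load} of $i$ is $a\sum_jx_{ij}+b\sum_jx_{ji}$.

\begin{lem}\label{embed}
Let $0<\eps\le1/2$ and $\eta=\eps^2/(6000\Delta^3)$. For every $M$ there is $L$ such that the following holds whenever $L\le q\le k$ and $m=\lceil\eta q\rceil$. Let $Q$ be as above with $|Q|\le M$, and let $V_i$, $i\in V(Q)$, be disjoint $q$-sets of vertices of a graph $G$. Suppose that

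{\rm(i)} $e(X,Y)\ge Lm$ for every edge $ij$ of $Q$ and all $m$-sets $X\subseteq V_i$, $Y\subseteq V_j$;

{\rm(ii)} some weighting has total weight $1$ and all loads at most $(1-\eps)q$.

\noindent Then $G$ contains $T$.
\end{lem}

\begin{proof}
We use (i) in the following form. If $ij\in E(Q)$ and $Y\subseteq V_j$ has size at least $m$, then fewer than $m$ vertices of $V_i$ have fewer than $L$ neighbors in $Y$.

Apply Lemma \ref{cut} with $h=\lceil\eps q/(20\Delta)\rceil$. We obtain $g\le80\Delta k/(\eps q)$ pieces, each of order at most $\eps q/16$. The loads add up to $k$, so $k\le Mq$ and $g\le80\Delta M/\eps$. Put $J=2M$. We take $L$ so large that $L>g\Delta^{J+1}$ and $m\le2\eta q$.

\medskip
\noindent\textbf{Step 1: allocating space.} Suppose a piece has $a'$ vertices in the color class of size $a$ and $b'$ in the other class. If it is assigned to an admissible pair $(i,j)$, it demands $a'+4\Delta m$ vertices of $V_i$ and $b'+4\Delta m$ vertices of $V_j$. Its total demand is at most $\eps q/8$.

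Assign each piece to $(i,j)$ with probability $x_{ij}$. Since $a\ge(k-1)/\Delta\ge k/(2\Delta)$, we have $\sum_j(x_{ij}+x_{ji})\le q/a\le2\Delta q/k$. So the expected demand on $V_i$ is at most
\[
(1-\eps)q+4\Delta m\cdot g\cdot\frac{2\Delta q}{k}\le\left(1-\frac{3\eps}4\right)q .
\]
By Lemma \ref{round}, some assignment has demand at most $(1-\eps/2)q$ on every $V_i$. Give each piece two private sets of the demanded sizes. Let $R_i$ be the rest of $V_i$, so that $|R_i|\ge\eps q/2\ge(\Delta+2)m$.

\medskip
\noindent\textbf{Step 2: choosing routes.} We define a homomorphism $\psi:T\to Q$, piece by piece from the root downwards. For a piece $T'$, let $i_J$ be the member of its assigned pair that is meant for the color class of the root of $T'$, and let $i_{J+1}$ be the other member. Let $i_0$ be a neighbor of $\psi(y)$, where $y$ is the parent of the root of $T'$. For the top piece let $i_0=i_J$. Choose a walk $i_0i_1\cdots i_J$ in $Q$. Map the vertices of depth $j\le J$ in $T'$ to $i_j$, and map deeper vertices alternately to $i_{J+1}$ and $i_J$.

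If $Q$ is not bipartite, the walk exists because $J\ge2|Q|$. If $Q$ is bipartite, then by induction $\psi$ sends the color class of size $a$ to the first class of $Q$ and the other color class to the second. So $i_0$ and $i_J$ lie in the same class, and the walk exists because $J$ is even.

\medskip
\noindent\textbf{Step 3: cleaning.} Working from the leaves upwards, we define for each piece $T'$ a set $E(T')\subseteq R_{i_0}$ of size at least $m$. For each child piece $T''$ of $T'$, whose root has parent $y$, mark the vertices of $V_{\psi(y)}$ with fewer than $L$ neighbors in $E(T'')$. Let $Z$ be the set of vertices marked for $T'$. Then $|Z|\le\Delta m$.

Let $X_0=R_{i_J}\setminus Z$. Let $X_1\subseteq V_{i_{J+1}}$ and $X_2\subseteq V_{i_J}$ be the private sets of $T'$ with $Z$ removed. Let $\Gamma$ be the forest formed by the vertices of depth at least $J$ in $T'$. In the notation of Lemma \ref{fp}, with $f_1$ and $f_2$ the exact vertex counts, $|X_i|\ge f_i+(2\Delta+2)m$ for $i=1,2$.

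As long as some $S\subseteq W_i$ violates Lemma \ref{fp}(i), delete $S$. Suppose that at some point, for the first time, the set $D$ deleted from some $W_i$ has size at least $m$. Then $|D|<2m$, and fewer than $m$ vertices have been deleted from $X_i\subseteq W_{3-i}$. So $D$ has fewer than $(2\Delta+1)m$ neighbors in the original $X_i$, which contradicts (i).

Hence the deletions stop with fewer than $m$ vertices removed from each $W_i$. Now Lemma \ref{fp}(i) holds. Lemma \ref{fp}(ii) also holds, as an $m$-subset of $W_i$ has a neighbor at all but fewer than $m$ vertices of $X_i$.

Put $E_J=X_0$. For $j=J-1,\dots,0$, let $E_j$ be the set of vertices of $R_{i_j}\setminus Z$ with at least $L$ neighbors in $E_{j+1}$. By induction each $E_j$ has size at least $m$. Set $E(T')=E_0$.

\medskip
\noindent\textbf{Step 4: embedding.} We embed the pieces from the root downwards. For a piece $T'$, place the vertices of depth $j\le J$ greedily in $E_j$, and then embed $\Gamma$ by Lemma \ref{fp}. The image of $T'$ avoids $Z$, so the image of each parent $y$ of a child piece $T''$ has at least $L$ neighbors in $E(T'')$. Fewer than $L$ vertices are ever placed in $\bigcup_iR_i$, so every greedy choice is possible.
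\end{proof}

We combine the two lemmas through Scott's regularity lemma, which was applied to $K_{s,t}$-free graphs in a similar way in \cite{AKSV}.

\medskip
\noindent\textbf{Proof of Theorem \ref{str}.}
By Lemma \ref{local}, $G$ has a subgraph $F_0$ of order $N\le Ck$ with $d(F_0)\ge(1-\eps/2)d(G)$. In both settings $e(X,Y)=O(|X||Y|^\alpha+|Y|)$. Hence $N=\Theta(k)$ and $e(F_0)=\Omega(N^{1+\alpha})$.

Let $\eta$ be the constant of Lemma \ref{embed} for $\eps/2$, and let $\xi\le\min\{\eta,1/C\}$ be sufficiently small. Apply Lemma \ref{scott} to $F_0$ with $\ell_0\ge1/\xi$, so that $q\le k$. Keep only the edges in regular pairs of density at least $2\xi p$.

We count the lost edges. Pairs of density less than $2\xi p$ contain at most $2\xi e(F_0)$ edges, and $O(\xi N^{1+\alpha}+N)$ edges meet $V_0$. Let $Y_i$ be the union of $V_i$ and the clusters that form an irregular pair with $V_i$. The mean size of the sets $Y_i$ is at most $3\xi N$, so by concavity
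\[
\sum_{i=1}^{\ell}e(V_i,Y_i)=O(\xi^\alpha N^{1+\alpha}+MN).
\]
For small $\xi$ and large $k$, we therefore lose at most $\eps e(F_0)/2$ edges.

Consider the graph on $\{1,\dots,\ell\}$ whose edges are the kept pairs. It has a component $Q$ such that the kept edges on $\bigcup_{i\in V(Q)}V_i$ form a graph $F$ with $d(F)\ge(1-\eps)d(G)$. If $Q$ is bipartite, let its first class be a smallest one. Put $m=\lceil\eta q\rceil$. In a kept pair, any two $m$-sets are joined by at least $\xi pm^2$ edges, and $pm=\Omega(k^\alpha)$. So Lemma \ref{embed}(i) holds for large $k$.

As $G$ is $T$-free, Lemma \ref{embed}(ii) fails for $\eps/2$. By scaling, every weighting with all loads at most $q$ has total weight less than $1+\eps$. Linear programming duality now gives numbers $y_i\ge0$ with
\[
ay_i+by_j\ge1\ \text{ for all admissible }(i,j),\qquad q\sum_iy_i\le1+\eps .
\]
Let $\tau$ be uniformly distributed on $(0,1)$.

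Suppose $Q$ is not bipartite. Put $V_i$ into $I$ if $ky_i<\tau$, into $A$ if $ky_i>1+(1-\tau)b/a$, and into $B$ otherwise. If $V_j\subseteq I$ and $ij\in E(Q)$, then $ky_i>(k-b\tau)/a=1+(1-\tau)b/a$. Hence $N_F(I)\subseteq A$. Also
\[
\frac{|A|}{a}+\frac{|B|}{k}=\frac1k\Big(|A\cup B|+\frac ba|A|\Big).
\]
The expected contribution of $V_i$ to this quantity is at most
\[
\frac qk\big(\min\{ky_i,1\}+\max\{ky_i-1,0\}\big)=qy_i.
\]
So (1) holds for some $\tau$.

Suppose $Q$ is bipartite, and let $U_1,U_2$ be the unions of the clusters in its first and second class. Put $V_i\subseteq U_1$ into $S_1$ if $ay_i\ge\tau$, and put $V_j\subseteq U_2$ into $S_2$ if $by_j\ge1-\tau$. Then $S_1\cup S_2$ is a vertex cover of $F$, and the expectation of $|S_1|/a+|S_2|/b$ is at most $q\sum_iy_i$. So (2) holds for some $\tau$. \hfill$\qed$

\section{Tur\'an numbers}\label{sec4}

\noindent\textbf{Proof of Theorem \ref{dense}.}
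For the lower bound, take $K_{a-1,n-a+1}$, or disjoint copies of $K_{b-1,b-1}$, or disjoint copies of the balanced complete $r$-partite graph of order $k-1$. Add isolated vertices where needed. These graphs are $T$-free, and they are $H$-free because they are $r$-colorable. Up to $O(n+k^2)$, they have $an$, $bn/2$ and $(1-1/r)kn/2$ edges, respectively.

For the upper bound put $D=\max\{2a,b,(1-1/r)k\}\ge k/2$. Let $G$ be $\{T,H\}$-free with $d(G)\ge k/2$. Fix a small $\eps>0$, and take $F$ from Theorem \ref{str} in the dense setting.

In case (1), $|A|\le(1+\eps)a$ and $m:=|A\cup B|\le(1+\eps)k$. For large $k$, the Erd\H os--Stone theorem gives
\[
2e(F)\le2|A||I|+\big((1-1/r)m+\eps k\big)m\le(1+3\eps)D|F|.
\]
In case (2), we use $|U_1|\le|F|/2$ to get
\[
2e(F)\le2|S_1||U_2|+2|S_2||U_1|\le2(1+\eps)\max\{a|U_2|,\,b|U_1|\}\le(1+\eps)D|F|.
\]
So $d(G)\le(1+3\eps)D/(1-\eps)$ in both cases, and $\eps$ was arbitrary. \hfill$\qed$

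\medskip
\noindent\textbf{Proof of Theorem \ref{sparse}.}
The lower bound for $K_{2,t}$ and $K_{3,3}$ follows from Theorem \ref{thF}, by taking disjoint copies of an extremal graph of order $k-1$.

Let $G$ be $\{T,K_{s,t}\}$-free with $d(G)\ge k^\alpha/2$. Fix a small $\eps>0$ and take $F$ from Theorem \ref{str} in the sparse setting. Put $N=|F|$ and $\kappa=(1+\eps)k$. As $N=\Theta(k)$, the last two terms of \eqref{z2} are $o(k^\alpha N)$ for subsets of $V(F)$. In particular,
\begin{equation}\label{e1}
d(F)\le\rho N^\alpha+o(k^\alpha).
\end{equation}

In case (1) we have $2|A|+|B|\le\kappa$, since $a\le k/2$. Also $2e(F)\le e(A\cup B,V(F))+e(A,V(F))$, because $N_F(I)\subseteq A$. Hence \eqref{z2} gives
\begin{equation}\label{e2}
d(F)\le\rho\kappa N^{\alpha-1}+o(k^\alpha).
\end{equation}
Using \eqref{e1} if $N\le\kappa$ and \eqref{e2} otherwise, we get $d(F)\le\rho\kappa^\alpha+o(k^\alpha)$.

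In case (2) write $n_i=|U_i|$. By \eqref{z2}, up to a term $o(k^\alpha N)$,
\[
e(F)\le\rho\big(|S_1|n_2^\alpha+|S_2|n_1^\alpha\big)\le\rho\max\{\kappa n_2^\alpha/2,\ \kappa n_1^\alpha\}.
\]
If the first term attains the maximum, then \eqref{e2} holds and we finish as before. Otherwise we also use the bound $e(U_2,U_1)\le\rho n_2n_1^\alpha+o(k^\alpha N)$. Since $N\ge2\sqrt{n_1n_2}$, $n_1\le n_2$ and $\alpha\ge1/2$, we obtain, up to a term $o(k^\alpha)$,
\[
d(F)\le\frac{\rho\min\{\kappa,n_2\}\,n_1^\alpha}{\sqrt{n_1n_2}}\le\rho\min\{\kappa,n_2\}\,n_2^{\alpha-1}\le\rho\kappa^\alpha .
\]
Thus $(1-\eps)d(G)\le\rho\kappa^\alpha+o(k^\alpha)$ in every case, and $\eps$ was arbitrary. \hfill$\qed$

\medskip
For Theorem \ref{exact} we need one more lemma.

\begin{lem}\label{conn}
Let $H$ and $\mu$ be as in Theorem \ref{exact}, and let $k$ be large. Every connected $\{P_k,H\}$-free graph $G$ with $e(G)\ge\mu|G|$ and minimum degree at least $\mu$ has fewer than $k$ vertices.
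\end{lem}

\begin{proof}
Suppose there are counterexamples for arbitrarily large $k$. By Theorem \ref{thF}, $\mu=(\frac12+o(1))\rho k^\alpha$. Apply Theorem \ref{str} with $T=P_k$. In case (2), the sets $A=S_1\cup S_2$ and $B=\emptyset$ satisfy $2|A|\le(1+\eps)(k+1)$, and all other vertices have their neighbors in $A$. So \eqref{e1} and \eqref{e2} hold in both cases. Since $d(F)\ge2(1-\eps)\mu$, they force $N=(1+O(\eps))k$. Letting $\eps$ tend to zero slowly, we find a vertex set $U$ with
\begin{equation}\label{near}
|U|=(1+o(1))k\qquad\text{and}\qquad e(U)\ge\left(\tfrac12-o(1)\right)\rho k^{1+\alpha}.
\end{equation}

Put $d_0=\rho k^\alpha/8$. Repeatedly delete from $U$ a vertex with fewer than $d_0$ neighbors in $U$. If $\lceil xk\rceil$ vertices were deleted for a fixed $0<x<1/2$, then $(1-x+o(1))k$ vertices would span at least $(1-x/4-o(1))\rho k^{1+\alpha}/2$ edges, contrary to Theorem \ref{thF}. So only $o(k)$ vertices are deleted. Next, while $|U|<k$ and some outside vertex has at least $d_0$ neighbors in $U$, add that vertex to $U$. The final set still satisfies \eqref{near}, and $G[U]$ has minimum degree at least $d_0$.

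We check that Lemma \ref{ham} applies to $G[U]$. By \eqref{z4}, there is a fixed $0<\sigma\le1/(4C_0)$ such that $|N(S)\cap U|\ge(C_0+1)|S|$ for all $S\subseteq U$ with $|S|\le\sigma|U|$. Suppose $X,Y\subseteq U$ are disjoint sets of size $\lceil\sigma|U|\rceil$ with no edge between them. Then \eqref{z2} gives
\[
2e(U)=e(X,U\setminus Y)+e(U\setminus X,U)\le\big(\sigma(1-\sigma)^\alpha+1-\sigma+o(1)\big)\rho|U|^{1+\alpha},
\]
contrary to \eqref{near}. This proves condition (ii). It also shows that a set $S\subseteq U$ with $\sigma|U|\le|S|<|U|/(2C_0)$ has at least $|U|-|S|-\lceil\sigma|U|\rceil\ge|U|/2$ neighbors in $U\setminus S$. So condition (i) holds too, and $G[U]$ has a Hamilton cycle.

As $G$ is $P_k$-free, $|U|<k\le|G|$. Hence $G-U$ is nonempty and has minimum degree at least $\mu-d_0\ge2d_0$. Since $G$ is connected, some $v\notin U$ has a neighbor in $U$. In a maximum cut of $G-U$, each vertex has at least $d_0$ neighbors on the opposite side. Apply Lemma \ref{small} with $X_0=\{v\}$, with $X_1$ the side not containing $v$, and with $X_2$ the rest of $G-U$. It gives a path in $G-U$ that starts at $v$ and has $\lfloor\delta k\rfloor$ vertices, for a fixed $\delta>0$. Joining this path to the Hamilton cycle of $G[U]$ gives a path with $(1+\delta-o(1))k\ge k$ vertices, a contradiction.
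\end{proof}

\noindent\textbf{Proof of Theorem \ref{exact}.}
Let $G$ be a $\{P_k,H\}$-free graph of least order with $e(G)>\mu|G|$. Then $G$ is connected and has minimum degree greater than $\mu$, and $|G|\ge k$ by the definition of $\mu$. This contradicts Lemma \ref{conn}, so the bound holds.

Suppose now that $e(G)=\mu|G|$. Applying the bound to each component $G'$, and to $G'$ with one vertex removed, shows that $e(G')=\mu|G'|$ and that $G'$ has minimum degree at least $\mu$. Hence $|G'|<k$ by Lemma \ref{conn}. The converse is clear. Finally, if $j<k$ attains $\mu$, then $\lfloor n/j\rfloor$ disjoint copies of an extremal $H$-free graph of order $j$ show that $\ex(n,\{P_k,H\})\ge\mu(n-k)$. \hfill$\qed$

\begin{thebibliography}{99}

\bibitem{AB} T. Adamczewski, T.F. Bloom, FrontierMath Erd\H os, arXiv:2609.25050.

\bibitem{AKSV} P. Allen, P. Keevash, B. Sudakov, J. Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, J. Comb. Theory, Ser. B 106 (2014) 134--162.

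\bibitem{AS} N. Alon, C. Shikhelman, Many $T$ copies in $H$-free graphs, J. Comb. Theory, Ser. B 121 (2016) 146--172.

\bibitem{AMP} P. Ara\'ujo, L. Moreira, M. Pavez-Sign\'e, Ramsey goodness of trees in random graphs, Random Struct. Algorithms 62 (2023) 761--790.

\bibitem{BCS} J. Balogh, B. Csaba, W. Samotij, Local resilience of almost spanning trees in random graphs, Random Struct. Algorithms 38 (2011) 121--139.

\bibitem{BF} J. Beck, T. Fiala, ``Integer-making'' theorems, Discrete Appl. Math. 3 (1981) 1--8.

\bibitem{BPS} G. Besomi, M. Pavez-Sign\'e, M. Stein, Degree conditions for embedding trees, SIAM J. Discrete Math. 33 (2019) 1521--1555.

\bibitem{Br} W.G. Brown, On graphs that do not contain a Thomsen graph, Canad. Math. Bull. 9 (1966) 281--285.

\bibitem{CMW} M. Christoph, A. M\"uyesser, Y. Wigderson, Robustness and hyperstability for the Erd\H os--Gallai theorem, arXiv:2607.02483.

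\bibitem{DPRS} A. Davoodi, D. Piguet, H. \v{R}ada, N. Sanhueza-Matamala, The asymptotic version of the Erd\H os--S\'os conjecture and beyond, arXiv:2603.17755.

\bibitem{DNP} C. Dou, B. Ning, X. Peng, The number of edges in graphs with bounded clique number and circumference, arXiv:2410.06449.

\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy, B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{EG} P. Erd\H os, T. Gallai, On maximal paths and circuits of graphs, Acta Math. Acad. Sci. Hungar. 10 (1959) 337--356.

\bibitem{ES} P. Erd\H os, A.H. Stone, On the structure of linear graphs, Bull. Amer. Math. Soc. 52 (1946) 1087--1091.

\bibitem{FZC} X. Fang, X. Zhu, Y. Chen, Generalized Tur\'an problem for a path and a clique, arXiv:2409.10129.

\bibitem{FP} J. Friedman, N. Pippenger, Expanding graphs contain all small trees, Combinatorica 7 (1987) 71--76.

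\bibitem{F1} Z. F\"uredi, An upper bound on Zarankiewicz' problem, Comb. Probab. Comput. 5 (1996) 29--33.

\bibitem{F2} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, J. Comb. Theory, Ser. A 75 (1996) 141--144.

\bibitem{Hax} P.E. Haxell, Tree embeddings, J. Graph Theory 36 (2001) 121--130.

\bibitem{KX} G.O.H. Katona, C. Xiao, Extremal graphs without long paths and large cliques, Eur. J. Comb. 119 (2024) 103807.

\bibitem{LK} Y. Liu, L. Kang, Extremal graphs without long paths and a given graph, Discrete Math. 347 (2024) 113988.

\bibitem{Nik} V. Nikiforov, A contribution to the Zarankiewicz problem, Linear Algebra Appl. 432 (2010) 1405--1411.

\bibitem{Pok} A. Pokrovskiy, Hyperstability in the Erd\H os--S\'os conjecture, arXiv:2409.15191.

\bibitem{RS} O. Riordan, A. Scott, A short proof of the Erd\H os--S\'os conjecture, arXiv:2609.15893.

\bibitem{Sc} A. Scott, Szemer\'edi's regularity lemma for matrices and sparse graphs, Comb. Probab. Comput. 20 (2011) 455--466.

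\bibitem{SVe} B. Sudakov, J. Verstra\"ete, Cycle lengths in sparse graphs, Combinatorica 28 (2008) 357--372.

\bibitem{SVo} B. Sudakov, J. Vondr\'ak, A randomized embedding algorithm for trees, Combinatorica 30 (2010) 445--470.

\end{thebibliography}
\end{document}
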